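\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\Sph}{\mathbb S}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cJ}{\mathcal J}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\jx}{\langle x\rangle}

\begin{document}
\title{Finite Morse index solutions of the Gelfand-Liouville equation of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

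\begin{abstract}
We study the equation $(-\Delta)^su=e^u$ in $\rn$ for all $s>0$ and $n>2s$. Every finite Morse index solution is the sum of a Riesz potential and a polynomial. We prove that such a solution with constant polynomial part exists if and only if
\[
\frac{\Gamma^2(\frac{n+2s}4)}{\Gamma^2(\frac{n-2s}4)}\ge\frac{\Gamma(\frac n2)\Gamma(1+s)}{\Gamma(\frac{n-2s}2)} .
\]
The necessity was known for $s\le2$. For $s\le 2$ we also remove the hypothesis at infinity, by determining exactly which polynomials occur. For instance, $\Delta^2u=e^u$ has a finite Morse index solution whose quadratic part has rank $k$ if and only if $k\ge5$, or $k\ge2$ and $n\ge12$, or $n\ge13$. The proofs use only the Riesz kernel, and need neither an extension problem nor a monotonicity formula.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

This article concerns finite Morse index solutions of the Gelfand-Liouville equation
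\begin{equation}\label{main}
(-\Delta)^su=e^u\quad\text{in }\rn,\qquad s>0,\quad n>2s.
\end{equation}
For $s=1$, Farina \cite{fa} and Dancer and Farina \cite{df} proved that there are none when $3\le n\le9$, while the radial solutions of Joseph and Lundgren \cite{jl} are stable when $n\ge10$. For $s=2$, Dupaigne, Ghergu, Goubet and Warnault \cite{dggw} proved nonexistence when $5\le n\le12$ and the spherical means of $\Delta u$ tend to zero. This range is sharp by \cite{bffg}. Nonexistence theorems for fractional orders are due to Hyder and Yang \cite{hy} for $0<s<1$, and to Fazly, Wei and Yang \cite{fwy} for $1<s<2$ assuming that $(-\Delta)^{s/2}u$ vanishes at infinity. Both rest on monotonicity formulas for extension problems. For $0<s<1$, Xiao \cite{xi} recently obtained interior estimates and a Liouville theorem for stable solutions with general convex nonlinearities. For integers $s\ge3$, Farina and Ferrero \cite{ff} and Huang and Ye \cite{huy} studied existence and stability, mainly of radial solutions and of solutions close to a coercive polynomial. We know of no Liouville theorem in the optimal dimensions for any $s>2$.

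By a \emph{solution} we mean a distributional solution with $u,e^u\in L^1_{\rm loc}(\rn)$. If $s\notin\mathbb N$ we require, so that the equation makes sense, that $u\in L_s(\rn)$, that is, $\int|u|(1+|x|)^{-n-2s}dx<\infty$. No growth condition is imposed if $s\in\mathbb N$. We set
\[
\|\phi\|_s^2=\int_{\rn}|(-\Delta)^{s/2}\phi|^2dx,\qquad \mathcal Q(\phi)=\|\phi\|_s^2-\int_{\rn}e^u\phi^2dx .
\]

\begin{definition}
A solution is \emph{stable} in an open set $\Omega$ (by default $\rn$) if $\mathcal Q\ge0$ on $C_c^\infty(\Omega)$. Its \emph{Morse index} is the supremum of the dimensions of the subspaces of $C_c^\infty(\rn)$ on which $\mathcal Q$ is negative definite. It is \emph{stable at infinity} if it is stable outside a compact set or has finite Morse index.
\end{definition}

Two constants govern the problem:
\[
\Lambda_{n,s}=2^{2s}\frac{\Gamma^2(\frac{n+2s}4)}{\Gamma^2(\frac{n-2s}4)},\qquad
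A_{n,s}=2^{2s}\frac{\Gamma(\frac n2)\Gamma(1+s)}{\Gamma(\frac{n-2s}2)} .
\]
The second gives the singular solution $u_{n,s}=\log(A_{n,s}|x|^{-2s})$. The first is the best constant in the Hardy inequality \cite{he,ya}
\begin{equation}\label{hardy}
\Lambda_{n,s}\int_{\rn}|x|^{-2s}\phi^2dx\le\|\phi\|_s^2,\qquad 0<2s<n.
\end{equation}
It remains optimal among nonnegative radial $\phi\in C_c^\infty(\rn\setminus\{0\})$, being approached by $|x|^{s-n/2}\chi(\ep\log|x|)$ as $\ep\to0$. Our first result covers every order and is sharp. It involves the condition
\begin{equation}\label{normal}
\limsup_{R\to\infty}\frac1{R^2}\fint_{B_R}u\,dx\ge0 .
\end{equation}

\begin{theorem}\label{th1}
Let $s>0$ and $n>2s$.
\begin{itemize}
\item[(a)] If $\Lambda_{n,s}<A_{n,s}$, no solution of \eqref{main} satisfying \eqref{normal} is stable at infinity.
\item[(b)] If $\Lambda_{n,s}\ge A_{n,s}$, there is a smooth, radial, stable solution $u\le u_{n,s}$ satisfying \eqref{normal}.
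\end{itemize}
\end{theorem}

For example, when $s=3$ nonexistence holds exactly for $7\le n\le14$. Part (a) contains the main theorem of \cite{fwy}. Indeed, the assumption $u\in L_{s/2}(\rn)$ made there already implies \eqref{normal}, so the decay of $(-\Delta)^{s/2}u$ is not needed.

We now drop \eqref{normal}. Let $\beta=n-2s$, and write the Riesz kernel and the renormalized potential of a measure $\omega$ as
\[
G(x)=\frac{c_{n,s}}{|x|^{\beta}},\quad c_{n,s}=\frac{\Gamma(\frac n2-s)}{4^s\pi^{n/2}\Gamma(s)},\qquad
\cG\omega(x)=\int\big(G(x-x')-G(x')\one_{|x'|>1}\big)d\omega(x').
\]

\begin{proposition}\label{prep}
A solution which is stable at infinity has the form $u=\cG(e^udx)+P$, where $P$ is a polynomial of even degree less than $2s$ which is bounded above. Condition \eqref{normal} holds if and only if $P$ is constant.
\end{proposition}

We call $P$, modulo constants, the \emph{polynomial part} of $u$. Decompositions of this kind go back to \cite{lin,ma,hyd} for $n=2s$, and the renormalized potential is taken from \cite{hy,fwy}. Our main result is the following.

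\begin{theorem}\label{th2}
Let $s>0$, $n>2s$, $0\le k\le n$, and write $x=(y,z)\in\R^k\times\R^{n-k}$. Let $p(y)$ be a polynomial of degree less than $2s$ with $p(y)\to-\infty$ as $|y|\to\infty$ (a constant if $k=0$). The following are equivalent.
\begin{itemize}
\item[(i)] Equation \eqref{main} has a solution with polynomial part $p$ which is stable at infinity.
\item[(ii)] Equation \eqref{main} has a smooth stable solution with polynomial part $p$.
\item[(iii)] One of the following three conditions holds:
\[
k>2s;\qquad k=2s\ \text{ and }\ n-k\ge8;\qquad k<2s\ \text{ and }\ \Lambda_{n-k,\,s-k/2}\ge A_{n-k,\,s-k/2}.
\]
\end{itemize}
\end{theorem}

If $s\le2$, then $P$ has degree at most two and is bounded above. After a rotation it is therefore of the form $p(y)$, where $k$ is the rank of its Hessian. So in the whole range of \cite{dggw,fwy}, Theorem \ref{th2} lists all the polynomial parts that occur, with no hypothesis at infinity. In the fourth order case it reads as follows.

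\begin{corollary}\label{cor}
Let $n\ge5$, and let $P$ be a polynomial of degree at most two which is bounded above and has Hessian of rank $k$. Then $P$ is the polynomial part of a finite Morse index solution of $\Delta^2u=e^u$ in $\rn$ if and only if
\[
5\le n\le11\text{ and }k\ge5,\qquad\text{or}\qquad n=12\text{ and }k\ge2,\qquad\text{or}\qquad n\ge13 .
\]
\end{corollary}

The case $k>2s$ of Theorem \ref{th2} is elementary, and for integer $s$ it is essentially in \cite{dggw,huy}. When $0<k\le2s$, the measure $e^udx$ concentrates along $\{y=0\}$, and at large scales it obeys an equation of order $2s-k$ on that subspace. For $k=2s$ this order is zero, and the threshold appears only in the second term of an expansion in powers of $1/\log|x|$.

The paper is organized as follows. Section \ref{s2} contains the basic estimates and the proof of Proposition \ref{prep}. For $k<2s$, we prove nonexistence in Section \ref{s3} and existence in Section \ref{s4}. Section \ref{s5} treats $k=2s$. In Section \ref{s6} we complete the proofs and discuss the fourth order equation.

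\medskip
\begin{center}Notations:\end{center}
\begin{itemize}
\item $B(x,r)$ is the ball of center $x$ and radius $r$, $B_r=B(0,r)$, and $\jx=1+|x|$.
\item $E(\omega)=\iint G(x-x')\,d\omega(x)d\omega(x')$ is the energy of $\omega$.
\item A function is \emph{negligible} if it is $O(\jx^{-N})$ for every $N$. Its convolution with $G$ is then $O(\jx^{-\beta})$, since $G*\jx^{-n-1}\le C\jx^{-\beta}$.
\item $C,c$ are positive constants whose values may vary.
\end{itemize}

\section{Preliminary Estimates}\label{s2}

We use stability mostly in its dual form, as a bound on Riesz energies. This duality is classical in the theory of trace inequalities, see \cite{mv}.

\begin{lemma}\label{lstab}
Let $u$ be stable at infinity and $\mu=e^udx$. Then
\begin{equation}\label{growth}
\mu(B_r)\le Cr^\beta\ \ (r\ge1),\qquad \mu(B(x,r))\le Cr^\beta\ \ (|x|\text{ large},\ r\le|x|/4).
\end{equation}
Moreover, for large $R$ and every Borel function $g\ge0$ vanishing in $B_R$,
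\begin{equation}\label{dual}
E(g\mu)\le(1+CR^{-\beta/2})\int g^2d\mu .
\end{equation}
\end{lemma}

\begin{proof}
We first claim that for large $R$
\begin{equation}\label{almost}
\int\phi^2d\mu\le(1+CR^{-n})\|\phi\|_s^2,\qquad\phi\in C_c^\infty(\rn\setminus\overline{B_R}).
\end{equation}
This is clear if $u$ is stable outside a compact set. If the Morse index is finite, take a basis $(\phi_i)$ of a maximal negative subspace with $\mathcal Q(\phi_i,\phi_j)=-\delta_{ij}$. The form $\mathcal Q$ is nonnegative on the $\mathcal Q$-orthogonal complement, so $\mathcal Q(\phi)\ge-\sum_i\mathcal Q(\phi,\phi_i)^2$. For $\phi$ as in \eqref{almost} we have $\mathcal Q(\phi,\phi_i)=\int\phi(-\Delta)^s\phi_i$. Since $|(-\Delta)^s\phi_i|\le C\jx^{-n-2s}$, inequality \eqref{hardy} gives $|\mathcal Q(\phi,\phi_i)|\le CR^{-n/2}\|\phi\|_s$. This proves \eqref{almost}.

Testing \eqref{almost} with cut-off functions gives the second bound in \eqref{growth}. Summing over dyadic annuli gives the first.

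For \eqref{dual} we may assume, by monotone convergence, that $g$ and $ge^u$ are bounded and compactly supported. Then $U=G*(g\mu)$ is continuous and $\|U\|_s^2=E(g\mu)<\infty$. In $B_{R/2}$ we have $U\ge cU(0)$ and $|\nabla^jU|\le C_jR^{-j}U(0)$. In particular $R^\beta U(0)^2\le C\|U\|_s^2$ by \eqref{hardy}. Let $\chi$ be a standard cut-off function, equal to $1$ in $B_{2\sqrt R}$ and supported in $B_{3\sqrt R}$. By scaling,
\[
\|\chi U\|_s^2\le CR^{\beta/2}U(0)^2\le CR^{-\beta/2}\|U\|_s^2 .
\]
The $\dot H^s$ product of $U$ and $\chi U$ is $\int\chi Ug\,d\mu=0$. Hence $\|(1-\chi)U\|_s^2\le(1+CR^{-\beta/2})E(g\mu)$. By approximation and Fatou's lemma, \eqref{almost} applies to $(1-\chi)U$ with $\sqrt R$ in place of $R$. Therefore
\[
E(g\mu)=\int g(1-\chi)U\,d\mu\le(1+CR^{-\beta/2})\Big(\int g^2d\mu\Big)^{1/2}E(g\mu)^{1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prep}]
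Let $w=\cG\mu$. For $R\ge2$ and $|x|\le R$, a dyadic decomposition and \eqref{growth} give
\[
\int_{1<|x'|<2R}G\,d\mu\le C\log R,\qquad\int_{|x'|\ge2R}|G(x-x')-G(x')|\,d\mu(x')\le C .
\]
Also $\fint_{B_R}G*(\one_{B_{2R}}\mu)\le C$. Thus
\begin{equation}\label{wlog}
w(x)\ge-C\log(2+|x|),\qquad\fint_{B_R}|w|\le C\log R ,
\end{equation}
and Fubini's theorem gives $(-\Delta)^sw=\mu$. So far we have used only that $\mu(B_r)\le Cr^\beta$ for $r\ge 1$. The function $P=u-w$ solves $(-\Delta)^sP=0$.

If $s\notin\mathbb N$, then $P\in L_s$ and $\int P(-\Delta)^s\phi=0$ for all Schwartz functions $\phi$, by density. Hence $\widehat P$ is supported at the origin. So $P$ is a polynomial, and its degree is less than $2s$ because $P\in L_s$.

If $s\in\mathbb N$, then $\fint_{B_R}P^+\le\fint_{B_R}(e^u+|w|)\le C\log R$, while $\fint_{B_R}P=O(R^{2s-2})$ by Pizzetti's formula. Hence $\fint_{B_R}|P|=o(R^{2s-1})$. Interior estimates for polyharmonic functions give $\nabla^{2s-1}P=0$.

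In both cases $P\ge P(x)-C$ on $B(x,\jx^{-2s})$. Integrating $e^{w+P}$ over this ball and using \eqref{growth} and \eqref{wlog}, we get $P(x)\le C\log(2+|x|)$. By the Tarski-Seidenberg theorem \cite[Appendix A.2]{ho}, for any polynomial $P$,
\begin{equation}\label{TS}
\max_{|x|=r}P\ \text{ either vanishes for large $r$ or is asymptotic to $ar^q$, with $a\ne0$, $q\in\mathbb Q$.}
\end{equation}
So $P$ is bounded above. If it is not constant, its leading homogeneous part is nonpositive and of even degree at least two. Then $\fint_{B_R}P\le-cR^2$ for large $R$. Together with \eqref{wlog}, this proves the last assertion.
\end{proof}

To verify stability we use Schur's test.

\begin{lemma}\label{schur}
Let $\omega$ be a positive Radon measure. If $G*(\Psi\omega)\le\Psi$ for some $0<\Psi<\infty$, then $\int\phi^2d\omega\le\|\phi\|_s^2$ for all $\phi\in C_c^\infty(\rn)$.
\end{lemma}

\begin{proof}
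The inequality $2|\phi(x)\phi(x')|\le\phi(x)^2\frac{\Psi(x')}{\Psi(x)}+\phi(x')^2\frac{\Psi(x)}{\Psi(x')}$ gives $E(|\phi|\omega)\le\int\phi^2d\omega$. On the other hand, $\int\phi^2d\omega\le\|\phi\|_sE(\phi\omega)^{1/2}$ by the Cauchy-Schwarz inequality.
\end{proof}

\section{Blow-down Analysis}\label{s3}

In Sections \ref{s3}--\ref{s5}, $p$ is as in Theorem \ref{th2} and $k\le2s$. We put
\[
d=n-k,\qquad\sigma=s-\tfrac k2,\qquad\Sigma=\{y=0\}\simeq\R^d,\qquad\text{so that }\beta=d-2\sigma .
\]
By \eqref{TS}, there is $\alpha>0$ such that $p(y)\le-2|y|^\alpha$ for large $|y|$. Adding a constant to $p$, we arrange that
\[
\nu:=e^{p}dx=\gamma\rho(y)\,dydz,\qquad\int_{\R^k}\rho=1,\qquad
\gamma c_{n,s}=\begin{cases}c_{d,\sigma}&\text{if }\sigma>0,\\|\Sph^{d-1}|^{-1}&\text{if }\sigma=0.\end{cases}
\]
For $k=0$ this just means $\nu=dx$. We also note the identity
\begin{equation}\label{cA}
c_{d,\sigma}|\Sph^{d-1}|A_{d,\sigma}=2\sigma\qquad(\sigma>0).
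\end{equation}

In this section $u$ is stable at infinity and has polynomial part $p$. Thus $w:=u-p=\cG\mu+\const$ and $\mu=e^w\nu$.

\begin{lemma}\label{conc}
For large $R$ we have $\mu(\{R\le|x|\le2R,\ |y|\ge\sqrt R\})\le CR^{\beta-\alpha/2}$.
\end{lemma}

\begin{proof}
Let $\Omega=\{R\le|x|\le2R\}$ and $\Omega'=\{R/2\le|x|\le4R\}$. By \eqref{growth}, $w\le G*(\one_{\Omega'}\mu)+C$ in $\Omega$. Hence $\int_\Omega w^+d\mu\le CR^\beta$ by \eqref{dual}, and so $\mu(\Omega\cap\{w>R^{\alpha/2}\})\le CR^{\beta-\alpha/2}$. Where $w\le R^{\alpha/2}$ and $|y|\ge\sqrt R$, we have $e^u\le\exp(-R^{\alpha/2})$.
\end{proof}

Fix a radial function $0\le\phi\in C_c^\infty(\rn\setminus\{0\})$, normalized by
\begin{equation}\label{norm}
\int_0^\infty\phi(r)^2r^{\beta-1}dr=c_{n,s}.
\end{equation}
For $t\ge0$ and Borel sets $S$, define
\[
w_t(x)=w(e^tx),\quad\mu_t(S)=e^{-\beta t}\mu(e^tS),\quad m(t)=\int\phi^2d\mu_t,\quad H(x)=\int_0^\infty e^{-\beta\tau}\phi^2(e^{-\tau}x)\,d\tau .
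\]
The function $H$ vanishes near the origin, and by \eqref{norm} it equals $G$ for large $|x|$.

\begin{lemma}\label{lF}
There is a function $F$ with $F'=m$ such that
\begin{equation}\label{ident}
w_t(x)+F(t)=\int\big(G(x-x')-H(x')\big)d\mu_t(x').
\end{equation}
In particular, $w_t+F(t)\ge-C(r)$ in $B_r$.
\end{lemma}

\begin{proof}
Since $e^{-\beta t}H(e^{-t}x')=H(x')-\int_0^te^{-\beta\tau}\phi^2(e^{-\tau}x')d\tau$, the right side of \eqref{ident} equals
\[
\int\big(G(e^tx-x')-H(x')\big)d\mu(x')+\int_0^tm(\tau)d\tau=w_t(x)+\const+\int_0^tm(\tau)d\tau .
\]
The lower bound holds because $\mu_t(B_\ell)\le C\ell^\beta$ for $\ell\ge1$, and for $x\in B_r$ the integrand is at least $-C(r)\langle x'\rangle^{-\beta-1}$.
\end{proof}

\begin{proposition}\label{non1}
If $k<2s$, then $\Lambda_{d,\sigma}\ge A_{d,\sigma}$.
\end{proposition}

\begin{proof}
By \eqref{growth} and Lemma \ref{lF},
\[
Ce^{\beta t}\ge\mu(B_{e^t})\ge ce^{-F(t)}\nu(B_{e^t})\ge ce^{dt-F(t)} .
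\]
Hence $F(t)\ge2\sigma t-C$. So there are $t_i\to\infty$ such that $m(t_i)\to m_\infty\ge2\sigma$ and $\mu_{t_i}$ converges vaguely in $\rn\setminus\{0\}$ to a measure $\mu_\infty$. By Lemma \ref{conc}, $\mu_\infty$ is carried by $\Sigma$. By \eqref{dual} and lower semicontinuity,
\[
E(\phi\mu_\infty)\le m_\infty=\int\phi^2d\mu_\infty .
\]
On $\Sigma$, the function $\gamma G$ is the kernel of $(-\Delta_{\R^d})^{-\sigma}$. The Cauchy-Schwarz inequality in $\R^d$ therefore gives $m_\infty^2\le\gamma E(\phi\mu_\infty)\|\phi|_\Sigma\|_\sigma^2$. Thus $2\sigma\le\gamma\|\phi|_\Sigma\|_\sigma^2$. By \eqref{cA} and \eqref{norm}, this says that
\[
A_{d,\sigma}\int_\Sigma|z|^{-2\sigma}\phi^2dz\le\|\phi|_\Sigma\|_\sigma^2 .
\]
Since $\phi$ is arbitrary, the optimality of \eqref{hardy} in $\R^d$ gives the result.
\end{proof}

\section{Construction of Stable Solutions}\label{s4}

For large $R$ let
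\[
D=\{(y,z):\ |z|\ge R,\ |y|\le(\log|z|)^{2/\alpha}\}.
\]
On $D$, $|z|$ and $\jx$ are comparable. The function $\rho(y)\one_{\rn\setminus D}$ is negligible. In the constructions we write $t=\log|z|$. Functions on $D$ are extended by zero unless we say otherwise, and $\bar h(z)=\int h(y,z)\rho(y)dy$.

\subsection{From exterior to entire solutions}
It suffices to solve the equation approximately in $D$.

\begin{proposition}\label{glue}
Let $0<f\le C|z|^{-2\sigma}$ and $0<\Psi\le C|z|^{-\beta/4}$ be Borel functions on $D$, and let $\mu_1=f\one_D\nu$. Suppose that for some $c_0\in\R$ and $c_1>0$ we have, in $D$,
\begin{align}
\log f&=\cG\mu_1+c_0+O(\jx^{-\beta}),\label{H1}\\
G*(\Psi\mu_1)&\le\Psi-2c_1\jx^{-\beta}.\label{H2}
\end{align}
Then \eqref{main} has a smooth stable solution with polynomial part $p$.
\end{proposition}

The proof solves an equation of the form $W=G*((1-e^{-W})\mu_0)$. For $\mu_0=e^{u_{n,s}}dx$ and in the variable $t$, this is the travelling wave equation of Diekmann \cite{di}. For $s<1$, stable solutions of the Lane-Emden equation lying below the singular one were constructed by another method in \cite{ddw}.

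\begin{proof}
\emph{Step 1: extension to $\rn$.} The measure $\mu_1$ has bounded density, and $\mu_1(B(x,r))\le Cr^\beta$ for all balls. So $\cG\mu_1$ and $G*(\Psi\mu_1)$ are $O(\log(2+|x|))$. Outside $D$, put $\Psi=G*(\Psi\mu_1)+2c_1$ and
\[
f=\ep\ \text{ in }B_M\setminus D,\qquad f=\exp(\cG\mu_1+c_0)\ \text{ in }\rn\setminus(B_M\cup D).
\]
Then $(1+\Psi)f\rho\one_{\rn\setminus D}$ is negligible. Its product with $\jx^{n+1}$ is uniformly small if we take first $M$ large and then $\ep$ small. Hence $\mu_0=f\nu$ satisfies, in all of $\rn$ and for a new constant $c_0$,
\begin{equation}\label{glob}
G*(\Psi\mu_0)\le\Psi-c_1\jx^{-\beta},\qquad \eta:=\log f-\cG\mu_0-c_0,\qquad|\eta|\le C_1\jx^{-\beta}.
\end{equation}

\emph{Step 2: truncated problems.} Fix a large number $b$. For $j\ge1$ and $v\in C(\overline{B_j})$, let
\[
\omega[v]=(1-e^{-(v+\eta)^+})\one_{B_j}\mu_0 .
\]
These measures have uniformly bounded densities. So the map $v\mapsto b+G*\omega[v]-G*\omega[v](0)$ is continuous on $C(\overline{B_j})$ and has precompact range. By Schauder's theorem it has a fixed point $v_j$. Let $\omega_j=\omega[v_j]$, and define on $\rn$
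\[
v_j=G*\omega_j+\lambda_j,\qquad\lambda_j=b-G*\omega_j(0),\qquad W_j=v_j+\eta .
\]

We claim that $\lambda_j>0$ if $b>C_1\Psi(0)/c_1$. Suppose that $\lambda_j\le0$. The function $\Psi$ is bounded above and away from zero in $B_j$, so $L=\sup_{B_j}W_j^+/\Psi$ is finite. We have $\omega_j\le L\Psi\mu_0$, and \eqref{glob} gives
\[
W_j\le L\Psi-(Lc_1-C_1)\jx^{-\beta}.
\]
By the definition of $L$, this forces $L\le C_1/c_1$. Then $b\le G*\omega_j(0)\le C_1\Psi(0)/c_1$, a contradiction.

Let $C_2=\int_{B_1}G\,d\mu_0$. Since $|x-x'|\le\jx|x'|$ for $|x'|\ge1$, the claim yields
\[
v_j(x)\ge\jx^{-\beta}\big(G*\omega_j(0)-C_2\big)+\lambda_j\ge(b-C_2)\jx^{-\beta}.
\]
Thus $W_j\ge0$ in $\rn$ provided also $b\ge C_1+C_2$.

\emph{Step 3: the limit.} We have $v_j=b+\int(G(\cdot-x')-G(x'))d\omega_j(x')$ and $0\le\omega_j\le\mu_0$. So the $v_j$ are locally bounded and equicontinuous, and a subsequence converges locally uniformly to a function $v$. Then $W=v+\eta\ge0$, and $v=\cG((1-e^{-W})\mu_0)+\const$ by dominated convergence. Hence
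\[
w:=\log f-W=\cG\mu_0+c_0-v=\cG(e^{-W}\mu_0)+\const=\cG(e^w\nu)+\const .
\]
Since $\deg p<2s$, the function $u=w+p$ solves \eqref{main}. As $e^udx\le\mu_0$, it is stable by Lemma \ref{schur}. As $e^u$ is bounded, $u$ is smooth by the local regularity of Riesz potentials.
\end{proof}

\subsection{The exterior solution for $k<2s$}

\begin{proposition}\label{ex1}
If $k<2s$ and $\Lambda_{d,\sigma}\ge A_{d,\sigma}$, then for large $R$ there are $f,\Psi$ as in Proposition \ref{glue}.
\end{proposition}

\begin{proof}
Write $A=A_{d,\sigma}$, $\Lambda=\Lambda_{d,\sigma}$ and $f_*=A|z|^{-2\sigma}$. For radial functions $h$ on $\R^d$ put
\[
Kh(z)=c_{d,\sigma}\int|z-z'|^{-\beta}f_*(z')h(z')\,dz' .
\]
In polar coordinates,
\begin{equation}\label{conv}
K\big(|z|^{-\beta/2}g(t)\big)=\frac A\Lambda|z|^{-\beta/2}(J*g)(t),\qquad J(\tau)=\Lambda c_{d,\sigma}\int_{\Sph^{d-1}}(2\cosh\tau-2\theta_1)^{-\beta/2}d\theta .
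\end{equation}
The function $J$ is positive, even, and $O(e^{-\beta|\tau|/2})$ at infinity. Its integral is $1$, by the classical identity $(-\Delta)^\sigma|z|^{-\beta/2}=\Lambda|z|^{-\beta/2-2\sigma}$.

For $0<\delta<\beta$, let $Y_\delta$ be the space of radial functions with norm $\sup|z|^\delta|h|$. On $Y_\delta$, the operator $K$ is conjugate to convolution with $\frac A\Lambda e^{(\delta-\beta/2)\tau}J(\tau)\in L^1(\R)$. The Laplace transform of $J$ is analytic and nonconstant in its strip, so it equals $\Lambda/A$ only on a countable set. By Wiener's lemma, $1-K$ is invertible on $Y_\delta$ for all but countably many $\delta$. Let $a=\min\{\sigma,1\}$, and fix such a $\delta<\frac12\min\{a,\beta\}$.

\emph{Step 1: proof of \eqref{H1}.} Let $X$ be the space of Borel functions on $D$, radial in $z$, with norm $\sup|z|^\delta|v|$. We seek $f=f_*e^v$ with $\|v\|_X\le1$. Set
\[
\mathcal E(v)(x)=c_{d,\sigma}\int_D\big(|z-z'|^{-\beta}-|x-x'|^{-\beta}\big)f_*(z')e^{v(x')}\rho(y')\,dx',\qquad
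\mathcal N(v)=K\big(\overline{e^v-1-v}\big)-\mathcal E(v).
\]
By scaling and \eqref{cA}, the renormalized potential of order $2\sigma$ of $f_*$ in $\R^d$ is $\log f_*+\const$. Hence
\[
\cG\mu_1=\log f_*+K\bar v+\mathcal N(v)-K(1-\overline{\one_D})+\const .
\]
The function $1-\overline{\one_D}$ is bounded and decays rapidly, so $K(1-\overline{\one_D})=O(|z|^{-\beta})$ in $D$. It is therefore enough to solve
\begin{equation}\label{veq}
v-K\bar v=\mathcal N(v)+O(|z|^{-\beta})\quad\text{in }D,
\end{equation}
where the last term may depend on $R$. If $k=0$ we take $v=0$.

In general, for $g\in X$ let $h=(1-K)^{-1}\bar g\in Y_\delta$ and $\cS g=g+\one_DKh$. The operator $\cS$ is bounded on $X$, uniformly in $R$. Since $\overline{\cS g}=h-(1-\overline{\one_D})Kh$, we have
\[
\cS g-K\overline{\cS g}=g+K\big((1-\overline{\one_D})Kh\big)=g+O(|z|^{-\beta})\quad\text{in }D.
\]
So any fixed point of $\cS\mathcal N$ solves \eqref{veq}. Now
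\[
0\le|z-z'|^{-\beta}-|x-x'|^{-\beta}\le C|y-y'|^a|z-z'|^{-\beta-a},
\]
and $\beta+a<d$. Hence $\mathcal E(0)\le C\langle y\rangle^a|z|^{-a}\le C|z|^{-a/2}$ in $D$. On the unit ball of $X$ we also have $|v|\le R^{-\delta}$. It follows that on this ball both the norm and the Lipschitz constant of $\mathcal N$ are $O(R^{-\delta}+R^{\delta-a/2})$. For large $R$, the contraction principle gives a fixed point $v$. Note that $f\le f_*(1+2e^{-\delta t})$.

\emph{Step 2: proof of \eqref{H2}.} Since $J$ is an even probability density, $\int Je^{\delta\tau}d\tau>1$. Choose $M\ge1$ and $\ep>0$ with $\int J(\tau)\min\{M,e^{\delta\tau}\}d\tau=1+2\ep$, and set
\[
\Phi(t)=1-\frac1{2M}\min\{M,R^\delta e^{-\delta t}\}\in[\tfrac12,1],\qquad\Psi=\frac{|z|^{-\beta/2}\Phi(t)}{1+2e^{-\delta t}} .
\]
For $t\ge\log R$ we have $\min\{M,R^\delta e^{-\delta(t-\tau)}\}\ge R^\delta e^{-\delta t}\min\{M,e^{\delta\tau}\}$. Therefore $J*\Phi\le\Phi-\frac\ep MR^\delta e^{-\delta t}$ there. From $|x-x'|\ge|z-z'|$, $A\le\Lambda$ and \eqref{conv} we get $G*(\Psi\mu_1)\le|z|^{-\beta/2}J*\Phi$. Thus, for large $R$,
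\[
\Psi-G*(\Psi\mu_1)\ge\Big(\frac\ep MR^\delta-2\Big)|z|^{-\beta/2-\delta}\ge\jx^{-\beta}\quad\text{in }D.\qedhere
\]
\end{proof}

\section{The Borderline Case $k=2s$}\label{s5}

Here $\sigma=0$, $\beta=d$ and $\gamma G(x)=|\Sph^{d-1}|^{-1}|x|^{-d}$. In logarithmic variables the kernel becomes
\[
\cK(\ep,\tau)=e^{d\tau}\fint_{\Sph^{d-1}}\big(\ep^2+|e_1-e^\tau\theta|^2\big)^{-d/2}d\theta .
\]
Since the Poisson kernel of the ball has mass one,
\[
\kappa(\tau):=\cK(0,\tau)=\frac1{1-e^{-2\tau}}\quad(\tau>0),\qquad\kappa(\tau)=\frac{e^{d\tau}}{1-e^{2\tau}}\quad(\tau<0).
\]
Let $\psi=\Gamma'/\Gamma$. Gauss's formula $\psi(a)-\psi(b)=\int_0^\infty\frac{e^{-b\tau}-e^{-a\tau}}{1-e^{-\tau}}d\tau$ gives
\begin{equation}\label{Theta}
\Theta_d:=\int_\R\big(\kappa(\tau)(1-e^{-d\tau/2})-\one_{\tau>0}\big)d\tau=\psi(\tfrac d4)-\tfrac12\psi(\tfrac d2)-\tfrac12\psi(1).
\end{equation}
This is increasing in $d$, because $\psi'$ is decreasing. Moreover $\Theta_7=\frac\pi2-2\log2-\frac15<0$ and $\Theta_8=\frac1{12}>0$. The number $2\Theta_d$ is the derivative of $\Lambda_{d,\sigma}/A_{d,\sigma}$ at $\sigma=0$. The idea of differentiating the Hardy constant at order zero is Beckner's \cite{be}.

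\subsection{Nonexistence}

\begin{proposition}\label{non2}
If $k=2s$ and some solution with polynomial part $p$ is stable at infinity, then $\Theta_d\ge0$, that is, $d\ge8$.
\end{proposition}

\begin{proof}
We use the notation of Section \ref{s3}, with $t$ large.

\emph{Step 1: a logarithmic gain.} Let $R=|x|$ be large and $R/\log^2R\le r\le R/4$. Let $\omega$ be the restriction of $\mu$ to $B(x,r)\cap\{|y|\le\sqrt R\}$, and let $|\omega|$ be its mass. For $\sqrt R\le\ell\le r$, this set splits into at most $C(r/\ell)^d$ pieces of diameter at most $C\ell$. By the Cauchy-Schwarz inequality,
\[
(\omega\otimes\omega)\{|x'-x''|\le C\ell\}\ge c(\ell/r)^d|\omega|^2 .
\]
Integrating against $\ell^{-d-1}d\ell$ gives $E(\omega)\ge cr^{-d}|\omega|^2\log R$. But $E(\omega)\le2|\omega|$ by \eqref{dual}. With Lemma \ref{conc} we conclude that $\mu(B(x,r))\le Cr^d/\log R$.

Put $\vartheta_t=t\mu_t$. Summing dyadically, and using \eqref{growth} for smaller balls, we obtain
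\begin{equation}\label{unif}
\vartheta_t(B_r)\le Cr^d\quad(r\ge e^{-t/2}),\qquad\int_{B(x,\ep)}|x-x'|^{1-d}d\vartheta_t(x')\le C\Big(\ep+\frac1t\Big)
\end{equation}
for $x\in\operatorname{supp}\phi$ and $\ep\le|x|/4$. In particular $m\le C/t$.

\emph{Step 2: an upper bound.} Let $\nu_t(S)=e^{-dt}\nu(e^tS)$, so that $\mu_t=e^{w_t}\nu_t$. Then $\nu_t$ converges vaguely to the measure $\nu_\infty=\gamma\,dz$ on $\Sigma$, and $N:=\int\phi^2d\nu_t=1+O(e^{-t})$ by \eqref{norm}. Consider the probability measures $\mathsf a=\phi^2\mu_t/m$ and $\mathsf b=\phi^2\nu_t/N$, and their relative entropy
\[
\Ent=\int\log\frac{d\mathsf a}{d\mathsf b}\,d\mathsf a=\int w_t\,d\mathsf a+\log\frac Nm\ge0 .
\]
Define
\[
Q(t)=\iint\phi(x)\Big[\big(\phi(x)-\phi(x')\big)G(x-x')-\phi(x)H(x')\Big]d\vartheta_t(x')\,d\vartheta_t(x).
\]
For $x\in\operatorname{supp}\phi$, the bracket is $O(|x-x'|^{1-d})$ for bounded $x'$ and $O(|x'|^{-d-1})$ at infinity. By \eqref{unif},
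\begin{equation}\label{Qb}
|Q|\le C\int\phi\,d\vartheta_t\le C\sqrt{tm}.
\end{equation}
Integrating \eqref{ident} against $\phi^2\mu_t$ gives $m\int(w_t+F)d\mathsf a=E(\phi\mu_t)+Q/t^2$. Let $Y=e^{F-1}$, so that $Y'=mY$. Then \eqref{dual} yields
\begin{equation}\label{up}
\Ent+\log Y'\le\frac Q{t^2m}+O(e^{-t/2}).
\end{equation}
Where $m\ge t^{-2}$, \eqref{Qb} and \eqref{up} give $Y'\le1+o(1)$. Elsewhere $Y'\le Y/t^2$. Thus $(e^{1/t}Y)'\le1+o(1)$, and
\begin{equation}\label{Yup}
Y\le(1+o(1))t .
\end{equation}
Lemma \ref{lF} now gives $m\ge ce^{-F}\ge c/t$ and $Y'\ge c$. Hence the right side of \eqref{up} is $O(1/t)$, and $\Ent\le C$.

\emph{Step 3: a lower bound.} We have $\phi^2(x')\ge\phi^2(x)-C|x-x'|$, and
\[
\int_{|z-z'|\le1}\gamma G(x-x')\,dz'\ge\log\frac1{|y-y'|}-C,\qquad\int_{|z-z'|\le1}|x-x'|G(x-x')\,dz'\le C .
\]
Using these for bounded $x$, and $H=G$ for large $x$, we find
\[
G*(\phi^2\nu_t)(x)-NH(x)\ge\phi^2(x)\big(t-\log(2+e^t|y|)\big)-C\jx^{-d-1}.
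\]
By Jensen's inequality,
\[
\int\log(2+e^t|y|)\,d\mathsf a\le\Ent+\log\int(2+e^t|y|)\,d\mathsf b\le C,\qquad\int w_t\,d\mathsf b\le\log\frac mN .
\]
We integrate \eqref{ident} against $\mathsf b$ and use these bounds with \eqref{unif}. The result is $\log m+F\ge tm-C/t$, that is,
\begin{equation}\label{low}
\log\frac Yt\ge tm-1-\log(tm)-\frac Ct .
\end{equation}
The function $\xi-1-\log\xi$ is nonnegative and vanishes only at $\xi=1$. So \eqref{low} and \eqref{Yup} imply
\begin{equation}\label{Ylow}
Y\ge t-C,\qquad tm\to1,\qquad Y'\to1 .
\end{equation}

\emph{Step 4: the second order term.} By \eqref{up} and \eqref{Ylow}, $\Ent\to0$. By Pinsker's inequality, $\mathsf a-\mathsf b\to0$ in total variation, and so $\phi^2\vartheta_t\to\phi^2\nu_\infty$ weakly. This holds for every admissible $\phi$. Hence $\vartheta_t\to\nu_\infty$ vaguely in $\rn\setminus\{0\}$. By \eqref{unif}, the contributions to $Q$ from $x'$ near $0$, near $x$ and near infinity are uniformly small. Therefore $Q(t)\to Q_\infty$, where $Q_\infty$ is the same integral with $\nu_\infty$ in place of $\vartheta_t$.

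If $Q_\infty<0$, then \eqref{up} gives $Y'\le1-c/t$ for large $t$, which contradicts $Y\ge t-C$. So $Q_\infty\ge0$.

To compute $Q_\infty$, write $\phi(r)=\sqrt{c_{n,s}}\,r^{-d/2}\chi(\log r)$. Then $\int\chi^2=1$ and $H(x)=G(x)\int_{-\infty}^{\log|x|}\chi^2$. In polar coordinates,
\[
Q_\infty=\int_\R\Big(\kappa(\tau)\big(1-e^{-d\tau/2}q(\tau)\big)-\Pi(\tau)\Big)d\tau,
\]
where
\[
q(\tau)=\int\chi(t)\chi(t+\tau)\,dt,\qquad \Pi(\tau)=\iint_{t'-t\le\tau}\chi(t)^2\chi(t')^2dt\,dt' .
\]
As $\Pi(\tau)+\Pi(-\tau)=1$, we may replace $\Pi$ by $\one_{\tau>0}$. Finally take $\chi(t)=\sqrt\ep\chi_0(\ep t)$. Then $0\le1-q\le C\ep^2\tau^2$, so $Q_\infty\to\Theta_d$ as $\ep\to0$.
\end{proof}

\subsection{Existence}
We return to the notation of Section \ref{s4}. We consider functions $h(y,t)$, with $t=\log|z|$, and always set them equal to zero for $t<1$. Constants are independent of $R$, and $o(1)$ tends to zero as $R\to\infty$, uniformly in $D$. Note that $\log(2+|y|)\le C\log t$ in $D$. Put
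\[
Th:=G*(h\nu)=\iint\cK(e^{-t}|y-y'|,\tau)\,h(y',t+\tau)\rho(y')\,d\tau dy' .
\]
We need two properties of the kernel. For some constant $a_d$,
\begin{equation}\label{Kprop}
\int_\R\big(\cK(\ep,\tau)-\one_{\tau>0}\big)d\tau=a_d-\log\ep,\qquad0\le1-\frac{\cK(\ep,\tau)}{\kappa(\tau)}\le C\Big(\frac\ep{|e^\tau-1|}\Big)^{1/8}.
\end{equation}
The first follows from
\[
\int_{-\infty}^M\cK\,d\tau=\frac1{|\Sph^{d-1}|}\int_{|z'|<e^M}(\ep^2+|e_1-z'|^2)^{-d/2}dz'=\int_0^{e^M/\ep}\frac{r^{d-1}dr}{(1+r^2)^{d/2}}+O(e^{-M}).
\]
The second follows from $|e_1-e^\tau\theta|\ge|e^\tau-1|$.

Let $\kappa_0=\kappa-\one_{\tau>0}>0$. For functions $g(t)$ and $\varphi(y)$ with $|\varphi|\le C\langle y\rangle$, define
\begin{gather*}
\cB g(t)=\int\kappa_0(\tau)\big(g(t+\tau)-g(t)\big)d\tau,\qquad V\varphi(y)=\int(a_d-\log|y-y'|)\varphi(y')\rho(y')\,dy',\\
[g]_t=|g(t)|+\sup_{\tau\ne0}\frac{|g(t+\tau)-g(t)|}{\min\{1,|\tau|\}^{1/4}(1+e^{-d\tau/2})}.
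\end{gather*}
Then $V\varphi=O(\log(2+|y|))$.

\begin{lemma}\label{lexp}
If $g$ is integrable, then in $D$
\begin{equation}\label{expand}
T(\varphi g)=(t\bar\varphi+V\varphi)g+\bar\varphi\Big(\int_t^\infty g+\cB g\Big)+O(e^{-t/9}[g]_t).
\end{equation}
For $g=1/t$ the same formula holds for $\cG(\varphi g\nu)$, up to an additive constant, with $-\log t$ in place of $\int_t^\infty g$.
\end{lemma}

\begin{proof}
By the first formula in \eqref{Kprop},
\[
\int\cK(\ep,\tau)g(t+\tau)\,d\tau=(a_d-\log\ep)g(t)+\int_t^\infty g+\cB g(t)-\int(\kappa-\cK)\big(g(t+\tau)-g(t)\big)d\tau .
\]
By the second, the last integral is $O(\ep^{1/8}[g]_t)$. Now take $\ep=e^{-t}|y-y'|$ and integrate against $\varphi\rho\,dy'$. Up to a constant, renormalization replaces $\cK$ by $\cK-1$, and hence $\int_t^\infty g$ by $-\int_1^tg$.
\end{proof}

\begin{proposition}\label{ex2}
If $k=2s$ and $d\ge8$, then for large $R$ there are $f,\Psi$ as in Proposition \ref{glue}.
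\end{proposition}

\begin{proof}
Let $X$ now be the space of Borel functions of $(y,t)$ on $D$ with norm $\|g\|=\sup_Dt^{5/2}|g|$.

\emph{Step 1: an approximate solution.} Let $b_1=\int\tau\kappa_0\,d\tau$. Then $\cB(t^{-1})=-b_1t^{-2}+O(t^{-3})$, and $\cB(t^{-j})=O(t^{-j-1})$ for $j>0$. Define $\varphi_1(y)$ and $\varphi_2(y)$ by
\[
\varphi_1=2\bar\varphi_1+V1,\qquad\varphi_2=\tfrac32\bar\varphi_2+\tfrac12\varphi_1^2+V\varphi_1-b_1 .
\]
Each equation is solved by first taking its mean. In particular $\bar\varphi_1=-\overline{V1}$. Both functions are $O(\log^2(2+|y|))$. Let $f_0=t^{-1}+\varphi_1t^{-2}+\varphi_2t^{-3}$. By Lemma \ref{lexp}, up to errors $O(t^{-3}\log^Ct)$ in $D$,
\begin{align*}
\cG(f_0\nu)&=\const-\log t+(V1+2\bar\varphi_1)t^{-1}+(V\varphi_1-b_1+\tfrac32\bar\varphi_2)t^{-2},\\
\log f_0&=-\log t+\varphi_1t^{-1}+(\varphi_2-\tfrac12\varphi_1^2)t^{-2}.
\end{align*}
So for a suitable $c_0$, the residual $r_0=\log f_0-\cG(f_0\nu)-c_0$ satisfies $\|r_0\|=o(1)$.

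\emph{Step 2: the linearized operator.} Let $Lh=h/f_0-Th$ in $D$. The function $\varphi_0=\varphi_1+V1$ has mean zero. For $g=g(t)$ put $g^\sharp=(1+\varphi_0/t)g$. Since $1/f_0=t-\varphi_1+o(1)$, we have $g^\sharp/f_0=(t+V1+o(1))g$. Since $[g/t]_t\le C[g]_t$, formula \eqref{expand} gives
\begin{equation}\label{Lsharp}
Lg^\sharp=-\int_t^\infty g-\cB g+o(1)[g]_t\quad\text{in }D.
\end{equation}
If $g\ge0$ is bounded, then $g^\sharp\ge0$ in $D$, and $g^\sharp<0$ only where $|z|\le(2+|y|)^C$. So the negative part of $g^\sharp\rho$ is negligible, and
\begin{equation}\label{neg}
\one_Dg^\sharp\le g^\sharp+(g^\sharp)^-,\qquad T\big((g^\sharp)^-\big)=O(e^{-dt}).
\end{equation}

\emph{Step 3: an approximate right inverse.} We construct a linear map $\cS$ on $X$ such that
\begin{equation}\label{param}
\|\cS g\|\le C\|g\|,\qquad\|L\cS g-g\|\le o(1)\|g\|,\qquad|\cS g|\le C\|g\|\langle y\rangle\ \text{ in }\rn.
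\end{equation}
Fix $\tau_0>0$ with $\kappa\ge1$ on $(-\tau_0,\infty)$. Let $\cJ h=\int_{t-\tau_0}^\infty\bar h$, and define $T_0$ like $T$, with the kernel $(\cK-\one_{\tau>-\tau_0})^+$. By \eqref{Kprop}, $(\one_{\tau>-\tau_0}-\cK)^+\le C\ep^{1/8}|e^\tau-1|^{-1/8}\one_{\tau>-\tau_0}$. Hence
\begin{equation}\label{split}
Th=T_0h+\cJ h+O(e^{-t/9})\ \text{ in }D,\qquad\text{whenever }|h|\le t^{-5/2}\langle y\rangle .
\end{equation}
Let $\zeta=(t^{-5/2})^\sharp$. From \eqref{Lsharp}, \eqref{neg} and \eqref{split} we get, in $D$,
\[
\zeta/f_0-T_0(\one_D\zeta)\ge\int_{t-\tau_0}^t\tau^{-5/2}d\tau-o(1)t^{-5/2}\ge\frac{\tau_0}2t^{-5/2}.
\]
The kernel of $T_0$ is nonnegative. So for $g\in X$ the series $h_1=\sum_{j\ge0}(\one_Df_0T_0)^j(\one_Df_0g)$ converges absolutely at each point, with $|h_1|\le\frac2{\tau_0}\|g\|\one_D\zeta$. It solves $h_1/f_0-T_0h_1=g$ in $D$. By \eqref{split},
\begin{equation}\label{h1}
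\|Lh_1-g+\cJ h_1\|\le o(1)\|g\| .
\end{equation}

To cancel $\cJ h_1$, we solve on the whole line
\begin{equation}\label{g2}
g_2-(\cB g_2)'=-\bar h_1(\cdot-\tau_0).
\end{equation}
The symbol of the left side is $\Xi(\xi)=1+i\xi\int\kappa_0(\tau)(1-e^{i\xi\tau})d\tau$. We have $\Xi(0)=1$ and $\operatorname{Im}\Xi=\xi\int\kappa_0(1-\cos\xi\tau)d\tau$, so $|\Xi|\ge c\langle\xi\rangle$. Since $\tau^j\kappa_0\in L^1$ for $j\ge1$, we have $|\Xi^{(j)}|\le C_j\langle\xi\rangle$ for $j\ge1$. Thus $1/\Xi$ and all its derivatives are $O(\langle\xi\rangle^{-1})$. By Plancherel's theorem and the Cauchy-Schwarz inequality, the convolution kernel $Z$ of $1/\Xi$ satisfies
\[
\int\langle t\rangle^3|Z(t)|\,dt\le C,\qquad\int\langle t\rangle^3|Z(t+\tau)-Z(t)|\,dt\le C|\tau|^{1/4}\quad(|\tau|\le1).
\]
So \eqref{g2} has a solution with $[g_2]_t\le C\|g\|\langle t\rangle^{-5/2}$. Integrating \eqref{g2} from $t$ to $\infty$ gives $-\int_t^\infty g_2-\cB g_2=\cJ h_1$. Now set $g_2=0$ for $t<1$. In $D$ this preserves the bound on $[g_2]_t$ and changes $\cB g_2$ by $O(e^{-dt}\|g\|)$. By \eqref{Lsharp} and \eqref{h1}, the map $\cS g=h_1+g_2^\sharp$ satisfies \eqref{param}.

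\emph{Step 4: proof of \eqref{H1}.} For $\|g\|\le1$ let $f=f_0+\cS g$ and $\eta=\cS g/f_0$, which is $O(t^{-3/2})$ in $D$. There,
\[
\mathcal R(g):=\log f-\cG(f_0\nu)-T\cS g-c_0=r_0+L\cS g+\big(\log(1+\eta)-\eta\big).
\]
The last term has norm and Lipschitz constant $O((\log R)^{-1/2})$ in $X$. By \eqref{param}, the map $g\mapsto g-\mathcal R(g)$ is a contraction of the unit ball for large $R$. At its fixed point, $\log f=\cG(f\nu)+\const$ in $D$. Since $f\rho\one_{\rn\setminus D}$ is negligible, \eqref{H1} follows. Also, in $D$ we have $f=(1+o(1))/t$ and $1/f=1/f_0+o(1)$.

\emph{Step 5: proof of \eqref{H2}.} Let $h=(e^{-dt/2})^\sharp$ and $\Psi=h/f$ in $D$, so that $0<\Psi\le Cte^{-dt/2}$. By \eqref{Lsharp} and \eqref{Theta}, $Lh=(\Theta_d+o(1))e^{-dt/2}$. Using \eqref{neg}, we obtain
\[
\Psi-G*(\Psi\mu_1)=h/f-T(\one_Dh)\ge(\Theta_d-o(1))|z|^{-d/2}.
\]
Since $\Theta_d>0$ for $d\ge8$, the proof is complete.
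\end{proof}

\section{Proof of the Main Results}\label{s6}

\begin{proof}[Proof of Theorem \ref{th2}]
Clearly (ii) implies (i). By Propositions \ref{non1} and \ref{non2}, (i) implies (iii). If $k\le2s$, then (iii) implies (ii) by Propositions \ref{glue}, \ref{ex1} and \ref{ex2}.

If $k>2s$, then $G*e^p=C\int_{\R^k}|y-y'|^{2s-k}e^{p(y')}dy'$ is bounded. For small $\ep$, the map $w\mapsto\ep\,G*e^{w+p}$ is a contraction of $\{0\le w\le1\}$ in the supremum norm. Its fixed point gives a smooth solution $u=w+p+\log\ep$ with $G*e^u=w\le1$. This solution is stable by Lemma \ref{schur} with $\Psi=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Apply Proposition \ref{prep} and Theorem \ref{th2} with $k=0$. In that case $f=e^{u_{n,s}}$ in $D=\rn\setminus B_R$, and we may take $f=\ep\le e^{u_{n,s}}$ in $B_R$. The proof of Proposition \ref{glue} can be carried out among radial functions, and it gives $u\le\log f\le u_{n,s}$.
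\end{proof}

\begin{remark}
For $s>2$ there are polynomials allowed by Proposition \ref{prep}, such as $-x_1^2x_2^2$, which are not of the form considered in Theorem \ref{th2}. We do not determine which of these occur.
\end{remark}

\subsection*{The fourth order Gelfand-Liouville equation}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{th2}, the ranks $k\ge5$ always occur, and $k=4$ occurs exactly when $n\ge12$. For $k\le3$, let $\sigma=2-k/2$ and $a=(n-4)/4$. The condition in (iii) is $\varrho_\sigma(a)\ge1$, where
\[
\varrho_\sigma(a)=\frac{\Lambda_{n-k,\sigma}}{A_{n-k,\sigma}}=\frac{\Gamma(a+\sigma)^2\,\Gamma(2a)}{\Gamma(a)^2\,\Gamma(2a+\sigma)\,\Gamma(1+\sigma)} .
\]
This is strictly increasing in $a$, because $\psi$ is strictly concave. For $n=12$,
\[
\varrho_\sigma(2)=\frac{6(1+\sigma)}{(2+\sigma)(3+\sigma)} ,
\]
which is greater than $1$ for $\sigma=\frac12$, equal to $1$ for $\sigma=1$, and less than $1$ for $\sigma=\frac32$ and $\sigma=2$. By monotonicity, only three more values are needed. For $n=11$,
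\[
\varrho_{1/2}(\tfrac74)=\frac58\,\frac{\Gamma(9/4)^2}{\Gamma(7/4)^2}=0.949\ldots<1 .
\]
For $n=13$, we have $\varrho_{3/2}(\frac94)=\frac{121}{120}\varrho_{1/2}(\frac94)>1$ and $\varrho_2(\frac94)=\frac{1521}{1408}>1$.
\end{proof}

\end{document}
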